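\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vrm}{\overline{\varrho}}
\newcommand{\vre}{\varrho_\varepsilon}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vW}{\vc{W}}
\newcommand{\vue}{\vc{u}_\varepsilon}
\newcommand{\vve}{\vc{v}_\varepsilon}
\newcommand{\vAe}{\vc{A}_\varepsilon}
\newcommand{\un}{\vc{u}_B\cdot\vc{n}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Str}{\mathbb{S}}
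\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Dt}{\frac{\D}{\D t}}

\title{On time periodic compressible viscous flows with inflow and outflow:
a proof with a single approximation parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Abbatiello and Feireisl, the barotropic Navier--Stokes system with a hard
sphere pressure and time periodic inflow/outflow data has a time periodic weak solution
obeying the energy inequality. We give a short proof that uses one approximation
parameter, one application of Schauder's theorem, and one passage to the limit. It also
covers Lipschitz domains and a weaker singularity of the pressure.
\end{abstract}

\section{Introduction}
\label{I}

A viscous fluid can move periodically only if the energy it receives during one period
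makes up for the energy it dissipates. For compressible fluids and large data, periodic
motions sustained by a volume force were constructed by Feireisl et al.\
\cite{FMPS}, \cite{FMNP}. Abbatiello and Feireisl \cite{AF} treated the case when the fluid
is pumped through the boundary. Heat conducting fluids driven by impermeable walls were
studied later in \cite{FGS}, \cite{FK}. Our purpose is to simplify the proof of the
theorem of \cite{AF}.

The density $\vr$ and the velocity $\vu$ of a barotropic fluid in a bounded domain
$\Omega\subset R^d$, $d=2,3$, obey the \emph{Navier--Stokes system}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0, \label{I1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)=\Div\Str(\Grad\vu)+\vr\vc{g},
\label{I2}\\
\Str(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^t\vu-\frac2d\Div\vu\,\mathbb{I}\Big)
+\eta\,\Div\vu\,\mathbb{I},\quad \mu>0,\ \eta\geq0. \label{I3}
\end{gather}
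All functions have period $T$ in time. We write $\Tt=R/TZ$, $Q=\Tt\times\Omega$,
$\Sigma=\Tt\times\partial\Omega$, and denote the outer normal by $\vc{n}$. The boundary
conditions are
\begin{equation}\label{I4}
\vu=\vu_B\ \mbox{on}\ \Sigma,\qquad
\vr=\vr_B\ \mbox{on}\ \Gin=\{(t,x)\in\Sigma\ |\ \un<0\}.
\end{equation}
No density is prescribed on $\Gout=\Sigma\setminus\Gin$. The pressure is of
\emph{hard sphere} type:
\begin{equation}\label{I5}
p\in C^1[0,\vrm),\qquad p'>0\ \mbox{in}\ (0,\vrm),\qquad
\liminf_{s\to\vrm-}(\vrm-s)^\beta p(s)>0 .
\end{equation}

The construction in \cite{AF} builds on Chang, Jin, and Novotn\'y \cite{CJN} and has three
levels: a Galerkin approximation, a diffusion $\ep\Delta_x\vr$ in \eqref{I1}, and an
artificial pressure. A friction term is added as well, because the approximate densities
may exceed $\vrm$. The levels are removed one after another, and the last two limits each
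require a proof of strong convergence of the density. The order of these limits matters.
Concentrations of the singular pressure are ruled out, following Feireisl and Zhang
\cite{FZ}, by a test function $\Grad\Delta_x^{-1}b(\vr)$ with a nonlinear $b$. In the
presence of diffusion this would create the term $\ep b''(\vr)|\Grad\vr|^2$, which is
merely integrable. The schemes of \cite{CNY}, \cite{FK}, and the diffusion--free scheme of
\cite{CMZ}, also have several levels.

Three observations allow us to work with one level only.
\begin{itemize}
\item Write $\vu=\vU+\vv$, where $\vU$ carries the boundary values and $\Div\vU\geq0$. If
the part $\vr\vv$ of the mass flux is switched off near $\vr=\vrm$, the maximum principle
gives $0\leq\vr\leq\vrm$ for every $\vv$. The pressure can then be cut off to a bounded
function, and no friction is needed.
\item If the density and the mass flux are mollified in the inertial terms, the momentum
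equation becomes a linear parabolic system for $\vv$. Its solution obeys a bound independent
of the coefficients. Schauder's theorem applies directly, without a Galerkin step.
\item Concentrations of the pressure can be excluded by testing the \emph{approximate}
momentum equation with $\Grad\Delta_x^{-1}b(\vr)$, where $\vr$ is the \emph{limit} density,
whose equation contains no diffusion. A single lemma then yields both the absence of
concentrations and the strong convergence of the density.
\end{itemize}

Several ingredients are borrowed. The extension $\vU$ of Hopf type, the $L^1$ bound on
the pressure, the domination of the pressure potential by the pressure, and the change of
extension in the energy inequality come from B\v rezina, Feireisl, and Novotn\'y \cite{BFN}
and from \cite{AF}. The boundary condition for the regularized equation of continuity is
that of \cite{CJN}. Mucha and Pokorn\'y \cite{MP} bounded the density of steady flows by
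cutting off the mass flux; see also \cite{FN}. Mollifying the transporting field is Leray's
idea, and the skew--symmetric form of the inertial terms is familiar from numerical analysis
\cite{GQ}. Lemma \ref{Lren} is a case of Boyer's trace theorem \cite{Boy}, and we include
its proof. Lemma \ref{Lflux} is a variant of the effective viscous flux identity of Lions
\cite{Li2}, to whom its combination with the balance of $\vr\log\vr$ is also due.

Section \ref{R} contains the hypotheses and the theorem. The approximate problem is set up
in Section \ref{A} and solved in Section \ref{F}. Section \ref{L} is devoted to the limit,
and Section \ref{C} to a few comments.

\section{Hypotheses and main result}
\label{R}

We omit the Lebesgue and surface measures in integrals. The notation $a\lesssim b$ means
$a\leq cb$, with $c$ depending only on the data and on fixed cut--off functions.

\subsection{Boundary velocity}

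As in \cite{AF}, the field $\vu_B$ is given in $\overline Q$ by
\begin{equation}\label{R1}
\vu_B=\mathbf{curl}_x\vc{w}_B+\vv_B,\qquad
\vc{w}_B\in C^3(\overline Q),\quad \vv_B\in C^2(\overline Q;R^d),
\end{equation}
where, if $d=2$, the potential is scalar and
$\mathbf{curl}_x=(-\partial_{x_2},\partial_{x_1})$. We assume that
\begin{equation}\label{R2}
\Grad\vv_B+\Grad^t\vv_B\geq0\ \mbox{in}\ Q,\qquad
\inf_{\Tt\times D}\Div\vv_B>0\ \mbox{for some non--empty open}\ D\subset\Omega .
\end{equation}

\subsection{Weak solution}

Let $P$ be a pressure potential, that is, $sP'(s)-P(s)=p(s)$.

\begin{Definition}[Weak solution]\label{Dw}
A pair $[\vr,\vu]$ is a time periodic weak solution of \eqref{I1}--\eqref{I4} if it has the
following properties.
\begin{itemize}
\item \textbf{Regularity.} We have $0\leq\vr<\vrm$ a.e.\ in $Q$, $p(\vr)\in L^1(Q)$,
$\vr\in C_{\rm weak}(\Tt;L^q(\Omega))$ for $1\leq q<\infty$, and
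\[
\vu-\vu_B\in L^2(\Tt;W^{1,2}_0(\Omega;R^d)),\qquad
\vr\vu\in C_{\rm weak}(\Tt;L^2(\Omega;R^d)).
\]
\item \textbf{Equation of continuity.} There is a boundary density
$\sigma:\Sigma\to[0,\vrm]$, with $\sigma=\vr_B$ on $\Gin$ and
$P(\sigma)\in L^1(\Sigma;|\un|)$, such that
\begin{equation}\label{w1}
\int_Q\vr\,(\partial_t\varphi+\vu\cdot\Grad\varphi)=\int_\Sigma\sigma\varphi\,\un
\quad\mbox{for all}\ \varphi\in C^1(\overline Q).
\end{equation}
\item \textbf{Momentum equation.} For all $\bfphi\in C^1_c(Q;R^d)$,
\begin{equation}\label{w2}
\int_Q\Big[\vr\vu\cdot(\partial_t\bfphi+\vu\cdot\Grad\bfphi)+p(\vr)\Div\bfphi
-\Str(\Grad\vu):\Grad\bfphi+\vr\vc{g}\cdot\bfphi\Big]=0 .
\end{equation}
\item \textbf{Energy inequality.} For $\vW=\vu_B$ and all $\psi\in C^1(\Tt)$, $\psi\geq0$,
\begin{equation}\label{w3}
\begin{split}
&-\int_Q\psi'\Big[\frac12\vr|\vu-\vW|^2+P(\vr)\Big]+\int_\Sigma\psi P(\sigma)\,\un
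+\int_Q\psi\,\Str(\Grad\vu):\Grad(\vu-\vW)\\
&\qquad+\int_Q\psi\Big[p(\vr)\Div\vW
+\vr(\partial_t\vW+\vu\cdot\Grad\vW-\vc{g})\cdot(\vu-\vW)\Big]\leq0 .
\end{split}
\end{equation}
\end{itemize}
\end{Definition}

Such a pair is a solution in the sense of \cite[Definition 2.1]{AF}, where
$\sigma|_{\Gout}$ is denoted by $\vr$. To recover the form of the energy inequality used
there, write $\vu=(\vu-\vu_B)+\vu_B$ in $\Str(\Grad\vu)$ and in $\vu\cdot\Grad\vu_B$, and
integrate $\Str(\Grad\vu_B):\Grad(\vu-\vu_B)$ by parts.

\subsection{Main result}

\begin{Theorem}[Time periodic solutions]\label{T}
Let $\Omega\subset R^d$, $d=2,3$, be a bounded Lipschitz domain. Assume \eqref{I5} with
$\beta\geq\frac52$, and \eqref{R1}, \eqref{R2}. Let $\vc{g}\in L^\infty(Q;R^d)$, and let
$\vr_B\geq0$ be measurable with $\sup_{\Gin}\vr_B<\vrm$.

Then \eqref{I1}--\eqref{I4} has a time periodic weak solution.
\end{Theorem}

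This contains the main theorem of \cite{AF}, in which $\Omega$ is of class $C^3$,
$\beta\geq3$, and $\vr_B$ is a $C^1$ function smaller than $\vrm$ on the closure of $\Gin$.
The exponent $\frac52$ is familiar from the initial value problem, see
\cite{FLM}, \cite{CNY}.

\section{Approximation scheme}
\label{A}

\subsection{Extension of the boundary velocity}

Put $\nu=2\mu(1-\frac1d)+\eta\geq\mu$. For $\vc{z}\in W^{1,2}(\Omega;R^d)$ and
$\bfphi\in W^{1,2}_0(\Omega;R^d)$ we have
$\int_\Omega\Grad^t\vc{z}:\Grad\bfphi=\int_\Omega\Div\vc{z}\,\Div\bfphi$, and so
\begin{equation}\label{A1}
\int_\Omega\Str(\Grad\vc{z}):\Grad\bfphi=\nu\int_\Omega\Div\vc{z}\,\Div\bfphi
+\mu\int_\Omega\Grad\vc{z}:(\Grad\bfphi-\Grad^t\bfphi).
\end{equation}
For $\vc{z}=\bfphi$ this is at least $\mu\|\Grad\bfphi\|_{L^2}^2$.

Let $\ell\in C^\infty(\Omega)$ be a regularized distance \cite[Chapter VI]{St}: it is
comparable to ${\rm dist}(\cdot,\partial\Omega)$, and
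$|\Grad\ell|+\ell|\Grad^2\ell|\lesssim1$. Take a smooth function $\Xi$ equal to $0$ on
$(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\alpha<1$, the function
$\chi=\Xi(-\alpha\log\ell)$ equals $1$ near $\partial\Omega$, vanishes where $\ell>\alpha$,
and satisfies $|\chi|+|\Grad\chi|+|\Grad^2\chi|\lesssim\alpha\ell^{-2}$. Set
\[
\vU=\mathbf{curl}_x(\chi\vc{w}_B)+\vv_B,\qquad
\vc{f}=\vc{g}-\partial_t\vU-\vU\cdot\Grad\vU .
\]
Then $\vU=\vu_B$ near $\Sigma$ and $\Div\vU=\Div\vv_B\geq0$. By \eqref{R2} and Hardy's
inequality $\|\vv/\ell\|_{L^2}\lesssim\|\Grad\vv\|_{L^2}$, we can fix $\alpha$ so small that
\begin{equation}\label{A2}
\int_\Omega\Big[\Str(\Grad\vv):\Grad\vv+\vr(\vv\cdot\Grad\vU)\cdot\vv\Big]
\geq\frac\mu2\|\Grad\vv\|^2_{L^2(\Omega)}
\quad\mbox{if}\ \vv\in W^{1,2}_0(\Omega;R^d),\ 0\leq\vr\leq\vrm .
\end{equation}

\subsection{Truncated pressure}

To a non--decreasing Lipschitz function $q$ on $[0,\vrm]$ with $q(0)=0$ we associate the
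continuous convex function $H_q(s)=s\int_{\vrm/2}^sq(z)z^{-2}\,\D z$. It satisfies
\begin{equation}\label{A3}
sH_q'-H_q=q,\qquad sH_q''=q',\qquad \sup|H_q-H_{\tilde q}|\leq\sup|q-\tilde q| .
\end{equation}
Definition \ref{Dw} is unchanged if $[p,P]$ is replaced by $[p-c,P+c]$ or, by \eqref{w1},
if a multiple of $s$ is added to $P$. We may therefore assume that $p(0)=0$ and that $P$ is
given by the formula for $H_p$. We put $P(\vrm)=P(\vrm-)=\infty$.

For $0<\ep<\min\{\vrm/2,\ \vrm-\sup\vr_B\}$ let
\[
p_\ep(s)=p(\min\{s,\vrm-\ep\}),\qquad P_\ep=H_{p_\ep}.
\]
Then $P_\ep=P$ on $[0,\vrm-\ep]$, and $P_\ep\nearrow P$ on $[0,\vrm]$ as $\ep\searrow0$.
Splitting the integral that defines $P_\ep$ at $\vrm-\kappa$, we get, uniformly in $\ep$,
\begin{equation}\label{A4}
-c\leq P_\ep\leq c(\kappa)+c\,\kappa\,p_\ep\quad\mbox{for}\ 0<\kappa<\vrm/2 .
\end{equation}

\subsection{Approximate equations}

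For $V=W^{1,2}(\Omega)$ or $V=W^{1,2}_0(\Omega;R^d)$ let
$\mathcal{W}(V)=L^2(\Tt;V)\cap W^{1,2}(\Tt;V^*)$. This space is embedded in
$C(\Tt;L^2(\Omega))$, and compactly in $L^2(Q)$. We use the standard chain rule
$\Dt\int_\Omega H(z)=\langle\partial_tz,H'(z)\rangle$, valid for
$z\in\mathcal{W}(W^{1,2})$ and $H'$ Lipschitz.

Choose a continuous function $M_\ep:R\to[0,\vrm]$ such that
\[
M_\ep(s)=s\ \mbox{for}\ 0\leq s\leq\vrm-\ep,\qquad M_\ep(s)=0\ \mbox{for}\ s\notin(0,\vrm).
\]
Let $\omega_\ep$ be a standard mollifier in $(t,x)$ supported in the ball of radius $\ep$.
Functions are extended by zero outside $\Omega$ before being mollified.

An \emph{approximate solution} is a pair $\vr\in\mathcal{W}(W^{1,2})$,
$\vv\in\mathcal{W}(W^{1,2}_0)$ with $0\leq\vr\leq\vrm$ that satisfies \eqref{A5} and
\eqref{A6} below, where $\vu=\vU+\vv$. The equation of continuity reads
\begin{equation}\label{A5}
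\langle\partial_t\vr,\xi\rangle-\int_\Omega\vc{j}\cdot\Grad\xi
+\int_{\partial\Omega}\sigma\xi\,\un=0,\qquad
\vc{j}=\vr\vU+M_\ep(\vr)\vv-\ep\Grad\vr,
\end{equation}
for all $\xi\in W^{1,2}(\Omega)$ and a.a.\ $t$. Here $\sigma=\vr_B$ on $\Gin$, and $\sigma$
is the trace of $\vr$ on $\Gout$. The momentum equation reads
\begin{equation}\label{A6}
\partial_t(r\vv)+\Div(\vv\otimes\vc{m})-\frac12\zeta\vv+\vr\,\vv\cdot\Grad\vU
+\Grad p_\ep(\vr)=\Div\Str(\Grad\vu)+\vr\vc{f}
\end{equation}
in $L^2(\Tt;W^{-1,2})$, with the smooth coefficients
\[
r=\ep+\omega_\ep*\vr,\qquad \vc{m}=\omega_\ep*\vc{j},\qquad
\zeta=\partial_tr+\Div\vc{m}.
\]
The role of $\zeta$ is to make the first three terms of \eqref{A6} equal to
\begin{equation}\label{A7}
\sqrt r\,\partial_t(\sqrt r\,\vv)+\Big(\vc{m}\cdot\Grad\vv+\frac12\vv\,\Div\vc{m}\Big),
\end{equation}
where the operator in brackets is skew--symmetric on $W^{1,2}_0$. By \eqref{A5}, $-\zeta$
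is the mollification of the measure on $\Sigma$ with the bounded density $\sigma\,\un$. Hence
$|\zeta|\lesssim1/\ep$, and
\begin{equation}\label{A8}
\zeta=0\ \mbox{where}\ {\rm dist}(x,\partial\Omega)>\ep,\qquad
|\zeta|\lesssim1/\ell\ \mbox{in}\ Q .
\end{equation}

\subsection{Approximate energy inequality}

\begin{Lemma}\label{Lconv}
Let $q$ be as in \eqref{A3} and constant on $[\vrm-\ep,\vrm]$. Then every approximate
solution satisfies
\begin{equation}\label{A9}
\Dt\int_\Omega H_q(\vr)+\int_{\partial\Omega}H_q(\sigma)\,\un
+\int_\Omega q(\vr)\Div\vu\leq0\quad\mbox{in}\ \mathcal{D}'(\Tt).
\end{equation}
\end{Lemma}

\begin{proof}
Approximating $q$ by $\max\{q-\delta,0\}$ and using \eqref{A3}, we may assume that $q$
vanishes near $0$. Then $H_q'$ is Lipschitz, and we take $\xi=H_q'(\vr)$ in \eqref{A5}.
Since $H_q''(s)=0$ wherever $M_\ep(s)\neq s$,
\[
\vc{j}\cdot\Grad\xi=\vu\cdot\Grad q(\vr)-\ep H_q''(\vr)|\Grad\vr|^2
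\leq\vu\cdot\Grad q(\vr).
\]
Integration by parts gives \eqref{A9} with $H_q(\vr)+H_q'(\vr)(\sigma-\vr)$ in place of
$H_q(\sigma)$. This expression equals $H_q(\sigma)$ on $\Gout$. On $\Gin$, where $\un<0$,
it is at most $H_q(\sigma)$ by convexity.
\end{proof}

We test \eqref{A6} with $\vv$, use \eqref{A7}, and add \eqref{A9} for $q=p_\ep$. With
$E=\int_\Omega\big[\frac12r|\vv|^2+P_\ep(\vr)\big]$, the result is
\begin{equation}\label{A10}
E'+\int_{\partial\Omega}P_\ep(\sigma)\,\un+\int_\Omega\Big[\Str(\Grad\vu):\Grad\vv
+p_\ep(\vr)\Div\vU+\vr(\vv\cdot\Grad\vU-\vc{f})\cdot\vv\Big]\leq0
\end{equation}
in $\mathcal{D}'(\Tt)$.

\section{Time periodic approximate solutions}
\label{F}

Let $\mathcal{A}(t):V\to V^*$, $t\in\Tt$, be linear, measurable in $t$, uniformly bounded, and
uniformly coercive. Then $\partial_tz+\mathcal{A}(t)z=F$ has exactly one solution
$z\in\mathcal{W}(V)$ for each $F\in L^2(\Tt;V^*)$. Indeed, the initial value problem is
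uniquely solvable \cite[Chapter 3]{LM}, and coercivity makes $z(0)\mapsto z(T)$ a strict
contraction of $L^2(\Omega)$.

\begin{Proposition}\label{Pex}
An approximate solution exists for each admissible $\ep$.
\end{Proposition}

\begin{proof}
\textbf{Step 1: two linear problems.} Write $[z]_\pm=\max\{\pm z,0\}$ and
\[
a(t;\vr,\xi)=\int_\Omega(\ep\Grad\vr-\vr\vU)\cdot\Grad\xi
+\int_{\partial\Omega}\vr\xi\,[\un]_+ .
\]
This form is coercive on $W^{1,2}(\Omega)$ by \eqref{R2} and Poincar\'e's inequality, because
\[
a(t;\xi,\xi)=\ep\int_\Omega|\Grad\xi|^2+\frac12\int_\Omega\xi^2\Div\vU
+\frac12\int_{\partial\Omega}\xi^2|\un| .
\]
Given $[\tilde\vr,\tilde\vv]\in L^2(Q)\times L^2(Q;R^d)$, let
$\vr\in\mathcal{W}(W^{1,2})$ be the solution of
\begin{equation}\label{F1}
\langle\partial_t\vr,\xi\rangle+a(t;\vr,\xi)
=\int_\Omega M_\ep(\tilde\vr)\tilde\vv\cdot\Grad\xi
+\int_{\partial\Omega}\vr_B\xi\,[\un]_- ,\qquad \xi\in W^{1,2}(\Omega).
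\end{equation}
Put
\[
\hat\vr=\min\{[\vr]_+,\vrm\},\qquad r=\ep+\omega_\ep*\hat\vr,\qquad
\vc{m}=\omega_\ep*\big(\vr\vU+M_\ep(\tilde\vr)\tilde\vv-\ep\Grad\vr\big).
\]
Consider \eqref{A6} with these $r$, $\vc{m}$, with $\zeta=\partial_tr+\Div\vc{m}$, and with
$\hat\vr$ in place of $\vr$. After division by $\sqrt r$ it is a linear parabolic system
for $\sqrt r\,\vv$, coercive by \eqref{A7} and \eqref{A2}. It thus has a unique solution
$\vv\in\mathcal{W}(W^{1,2}_0)$. We set $\mathcal{F}[\tilde\vr,\tilde\vv]=[\vr,\vv]$.

\textbf{Step 2: fixed point.} As $\hat\vr$ and $p_\ep(\hat\vr)$ are bounded, testing with
$\vv$ gives $\|\vv\|_{L^2(\Tt;W^{1,2})}\leq R_1$, where $R_1$ does not depend on
$[\tilde\vr,\tilde\vv]$. If $\|\tilde\vv\|_{L^2}\leq R_1$, then \eqref{F1} gives
$\|\vr\|_{L^2(\Tt;W^{1,2})}\leq R_2$, where $R_2$ does not depend on
$[\tilde\vr,\tilde\vv]$ either. So $\mathcal{F}$ maps the set
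$\{\|\tilde\vr\|_{L^2}\leq R_2,\ \|\tilde\vv\|_{L^2}\leq R_1\}$ into itself. On this set,
$r\geq\ep$ and $\vc{m}$ are bounded in $C^1(\overline Q)$. The image is therefore bounded in
$\mathcal{W}(W^{1,2})\times\mathcal{W}(W^{1,2}_0)$, hence precompact in $L^2(Q)$.

If a sequence of arguments converges in $L^2$, so does $M_\ep(\tilde\vr)\tilde\vv$. Then
$\vr$ converges in $\mathcal{W}(W^{1,2})$, the bounded functions $\hat\vr$,
$p_\ep(\hat\vr)$ converge in $L^2$, and $r$, $\vc{m}$ converge in $C^1$. Every weak limit
point of the velocities solves the limit linear problem, whose solution is unique. Thus
$\mathcal{F}$ is continuous, and Schauder's theorem provides a fixed point $[\vr,\vv]$.

\textbf{Step 3: maximum principle.} Take $\xi=[\vr-\vrm]_+$ in \eqref{F1}. Then
$M_\ep(\vr)\Grad\xi=0$ and $a(t;\vr,\xi)=a(t;\xi,\xi)+a(t;\vrm,\xi)$, where
\[
a(t;\vrm,\xi)=\vrm\int_\Omega\xi\,\Div\vU+\vrm\int_{\partial\Omega}\xi\,[\un]_-
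\geq\int_{\partial\Omega}\vr_B\xi\,[\un]_- .
\]
Integrating over the period we get $\int_\Tt a(t;\xi,\xi)\leq0$, so $\xi=0$. For
$\xi=\min\{\vr,0\}$ we have $a(t;\vr,\xi)=a(t;\xi,\xi)$, and the right--hand side of
\eqref{F1} is non--positive, so again $\xi=0$. Hence $\hat\vr=\vr$, and $[\vr,\vv]$ is an
approximate solution.
\end{proof}

\section{Asymptotic limit}
\label{L}

We attach the index $\ep$ to the approximate solutions and put $\pi_\ep=p_\ep(\vre)\geq0$.
The parameter runs through a sequence tending to $0$, and subsequences are not relabeled.

\subsection{Uniform bounds}

The boundary integral in \eqref{A10} is bounded below, since $P_\ep\geq-c$ and
$P_\ep(\vr_B)=P(\vr_B)$ is bounded. By \eqref{A2} and Young's inequality,
\begin{equation}\label{L1}
E_\ep'+\frac\mu4\|\Grad\vve\|_{L^2(\Omega)}^2+\int_\Omega\pi_\ep\Div\vU\leq c .
\end{equation}
Integrating over $\Tt$ and recalling \eqref{R2}, we obtain
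\begin{equation}\label{L2}
\|\vve\|_{L^2(\Tt;W^{1,2}_0)}+\int_{\Tt\times D}\pi_\ep\lesssim1 .
\end{equation}
Next take $\xi=\vre$ in \eqref{F1}. As
$\int_\Omega M_\ep(\vre)\vve\cdot\Grad\vre=-\int_\Omega\big(\int_0^{\vre}M_\ep\big)\Div\vve$,
we find
\begin{equation}\label{L3}
\sqrt\ep\,\|\Grad\vre\|_{L^2(Q)}\lesssim1,\quad\mbox{whence}\quad
\|\vc{m}_\ep\|_{L^2(Q)}\leq\|\vc{j}_\ep\|_{L^2(Q)}\lesssim1 .
\end{equation}

Thus $\vve\otimes\vc{m}_\ep$ is bounded in $L^1(\Tt;L^{3/2})$, while $\zeta_\ep\vve$ is
bounded in $L^2(Q)$ by \eqref{A8} and Hardy's inequality. Equation \eqref{A6} shows that
\begin{equation}\label{L4}
\partial_t(r_\ep\vve)+\Grad\pi_\ep\ \mbox{is bounded in}\
L^1\big(\Tt;W^{1,3}_0(\Omega;R^d)^*\big).
\end{equation}
By Bogovskii's theorem \cite[Chapter III]{Ga}, each function in $L^3(\Omega)$ with zero
mean is the divergence of a field in $W^{1,3}_0(\Omega;R^d)$. We apply \eqref{L4} to a time
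independent field with divergence $1-\frac{|\Omega|}{|D|}1_D$. The time derivative drops
out, and \eqref{L2} gives
\begin{equation}\label{L5}
\int_Q\pi_\ep\lesssim1 .
\end{equation}

Now $\int_\Tt E_\ep\leq c$ by \eqref{A4}, and $E_\ep'\leq c$ by \eqref{L1}. The continuous
periodic functions $E_\ep$ are therefore uniformly bounded. It follows that
\begin{equation}\label{L6}
r_\ep\vve\ \mbox{is bounded in}\
L^\infty(\Tt;L^2)\cap L^2(\Tt;L^6)\subset L^{10}(\Tt;L^{30/13}).
\end{equation}
Moreover, by Chebyshev's inequality and \eqref{I5}, for $\ep\leq\kappa<\vrm/2$,
\begin{equation}\label{L7}
\sup_{t}\big|\{x\ |\ \vre(t,x)>\vrm-\kappa\}\big|\lesssim\frac1{P(\vrm-\kappa)},\qquad
\big|\{(t,x)\ |\ \vre>\vrm-\kappa\}\big|\lesssim\frac1{p(\vrm-\kappa)}\lesssim\kappa^{5/2}.
\end{equation}

\subsection{Weak limits and convective terms}

For a sequence $\theta_\ep$ bounded in $L^\infty(Q)$, we write
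$\theta_\ep\rightrightarrows0$ if
\[
\operatorname*{ess\,sup}_{t\in\Tt}\Big|\int_\Omega\theta_\ep(t,\cdot)\,\xi\Big|\to0
\quad\mbox{for each}\ \xi\in L^1(\Omega).
\]
It is enough to check this for $\xi\in C_c^\infty(\Omega)$, and the convergence is then
uniform on compact subsets of $L^1(\Omega)$. By Rellich's theorem, it implies
\begin{equation}\label{L8}
\int_Q\theta_\ep F_\ep\to0\quad\mbox{whenever}\ F_\ep\ \mbox{is bounded in}\
L^1(\Tt;W^{1,1}(\Omega)).
\end{equation}

For $\xi\in C^\infty_c(\Omega)$, the functions $t\mapsto\int_\Omega\vre\xi$ are bounded in
$W^{1,2}(\Tt)\subset C^{1/2}(\Tt)$ by \eqref{A5} and \eqref{L3}. Consequently,
$\int_\Omega(r_\ep-\vre)\xi=O(\sqrt\ep)$ uniformly in $t$. By the Arzel\`a--Ascoli theorem,
there are a subsequence and $\vr\in C_{\rm weak}(\Tt;L^q(\Omega))$, $1\leq q<\infty$, with
$0\leq\vr\leq\vrm$, such that
\begin{gather*}
\vre-\vr\rightrightarrows0,\qquad r_\ep-\vr\rightrightarrows0,\\
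\vve\to\vv\ \mbox{weakly in}\ L^2(\Tt;W_0^{1,2}),\qquad
\sigma_\ep\to\sigma\ \mbox{weakly-* in}\ L^\infty(\Sigma).
\end{gather*}
From now on $\vr$, $\vv$, $\sigma$, and $\vu=\vU+\vv$ denote these limits.

By \eqref{L4}--\eqref{L6}, the sequence $r_\ep\vve$ is bounded in $L^2(Q)$ and its time
derivative is bounded in $L^1(\Tt;W^{-3,2})$. Such a sequence is precompact in
$L^2(\Tt;W^{-1,2})$, see Simon \cite[Corollary 4]{Si}. Together with \eqref{L8}, this gives
\[
\int_Qr_\ep|\vve-\vv|^2=\int_Qr_\ep\vve\cdot(\vve-\vv)
-\int_Q(r_\ep-\vr)\vv\cdot(\vve-\vv)-\int_Q\vr\vv\cdot(\vve-\vv)\to0 .
\]
Applying \eqref{L8} once more, with $\theta_\ep=\vre-r_\ep$, we arrive at
\begin{equation}\label{L9}
\int_Q(r_\ep+\vre)|\vve-\vv|^2\to0 .
\end{equation}
We claim that
\begin{equation}\label{L10}
\vc{j}_\ep-\vre\vu\to0,\qquad \vc{m}_\ep-r_\ep\vu\to0\qquad\mbox{in}\ L^2(Q).
\end{equation}
Indeed, $\vc{j}_\ep-\vre\vu=(M_\ep(\vre)-\vre)\vve+\vre(\vve-\vv)-\ep\Grad\vre$, and
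$M_\ep(\vre)-\vre\to0$ in $L^\infty(\Tt;L^3)$ by \eqref{L7} with $\kappa=\ep$. So the first
claim follows from \eqref{L2}, \eqref{L3}, \eqref{L9}. It implies the second, because
$\omega_\ep*(\vre\vu)-(\omega_\ep*\vre)\vu\to0$ in $L^2(Q)$ by continuity of translations
of the fixed function $\vu$.

In particular $\vc{j}_\ep\to\vr\vu$ weakly, and \eqref{A5} yields the equation of
continuity \eqref{w1}.

\subsection{Renormalization up to the boundary}

\begin{Lemma}\label{Lren}
For $b\in C^1(R)$ and $\varphi\in C^1(\overline Q)$,
\[
\int_Q\Big[b(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)
-\big(\vr b'(\vr)-b(\vr)\big)\varphi\,\Div\vu\Big]=\int_\Sigma b(\sigma)\varphi\,\un .
\]
\end{Lemma}

\begin{proof}
Since $\Omega$ is Lipschitz, each point of $\overline\Omega$ is the center of a ball $B$
for which there is a ball $B'$ with $x-\delta\overline{B'}\subset\Omega$ for all
$x\in\overline\Omega\cap\overline B$ and $0<\delta\leq1$. By a partition of unity we may
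assume $\varphi\in C^1_c(\Tt\times B)$. Let $\gamma\in C_c^\infty(B')$ be a probability
density, $\gamma_\delta=\delta^{-d}\gamma(\cdot/\delta)$, and
$\vr^\delta=\gamma_\delta*\vr$. Here $\vr$ is extended by zero, and $\vu$ is extended to an
element of $L^2(\Tt;W^{1,2}(R^d))$. By \eqref{w1},
\[
\partial_t\vr^\delta+\Div(\vr^\delta\vu)=R^\delta
\equiv\Div\big(\vr^\delta\vu-\gamma_\delta*(\vr\vu)\big)
\quad\mbox{in}\ \Tt\times(\Omega\cap B).
\]
The commutator lemma of DiPerna and Lions \cite{DL}, \cite[Lemma 2.3]{Li1} states that
$\|R^\delta(t)\|_{L^1(R^d)}$ is at most $c\|\vr(t)\|_{L^2}\|\vu(t)\|_{W^{1,2}}$ and tends
to zero with $\delta$. Thus $R^\delta\to0$ in $L^1(Q)$.

Let $[z,R]$ be either $[\vr^\delta,R^\delta]$ or
$[\vr^\delta-\vr^{\delta'},R^\delta-R^{\delta'}]$. The function $z$ is smooth in $x$, and
$\partial_tz\in L^2(\Tt\times(\Omega\cap B))$. The chain rule and the Gauss theorem give
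\begin{equation}\label{L11}
\int_\Sigma b(z)\varphi\,\un=\int_Q\Big[b(z)(\partial_t\varphi+\vu\cdot\Grad\varphi)
-\big(zb'(z)-b(z)\big)\varphi\,\Div\vu+b'(z)R\varphi\Big].
\end{equation}
With $b(z)=z^2$ we see that $\int_\Sigma(\vr^\delta-\vr^{\delta'})^2\varphi\,\un\to0$ as
$\delta,\delta'\to0$. As $0\leq\vr^\delta\leq\vrm$, this extends by density to all
$\varphi\in L^1(\Sigma)$ vanishing outside $\Tt\times B$, in particular to
$\varphi=1_B\,{\rm sgn}(\un)$. Hence $\vr^\delta$ converges in
$L^2(\Sigma\cap(\Tt\times B);|\un|)$. Comparison of \eqref{L11} for $b(z)=z$ with
\eqref{w1} shows that the limit is $\sigma$. It remains to let $\delta\to0$ in \eqref{L11}
with $z=\vr^\delta$.
\end{proof}

Let $L(s)=s\log(2s/\vrm)$, which is $H_q$ for $q(s)=s$. We use Lemma \ref{Lren} with
$\varphi=1$ and $b=H_q$, $q(s)=[s-\delta]_+$, and let $\delta\to0$. We also integrate
\eqref{A9} over $\Tt$ with $q(s)=\min\{s,\vrm-\ep\}$. In view of \eqref{A3}, the results are
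\[
\int_Q\vr\,\Div\vu=-\int_\Sigma L(\sigma)\,\un,\qquad
\int_Q\vre\Div\vue\leq-\int_\Sigma L(\sigma_\ep)\,\un+c\,\ep .
\]
Since $\sigma_\ep=\sigma$ on $\Gin$ and $L$ is convex,
$\liminf\int_\Sigma L(\sigma_\ep)\,\un\geq\int_\Sigma L(\sigma)\,\un$. Also
$\int_Q\vr\,\Div\vue\to\int_Q\vr\,\Div\vu$. Therefore, for a subsequence,
\begin{equation}\label{L12}
(\vre-\vr)\Div\vue\to Y\ \mbox{weakly in}\ L^2(Q),\qquad\int_QY\leq0 .
\end{equation}

\subsection{Effective viscous flux}

The next lemma holds, with the same proof, along any subsequence.

\begin{Lemma}\label{Lflux}
Suppose that $\theta_\ep\rightrightarrows0$ and
\[
\partial_t\theta_\ep+\Div(\theta_\ep\vu+\vc{e}_\ep)=h_\ep\quad\mbox{in}\ \mathcal{D}'(Q),
\]
where $\vc{e}_\ep,h_\ep\in L^2(Q)$ and
$\|\vc{e}_\ep\|_{L^2(Q)}+\|h_\ep\|_{L^{10/9}(Q)}\to0$. Then
\[
\int_Q\phi^2\theta_\ep\,(\pi_\ep-\nu\,\Div\vue)\to0
\quad\mbox{for each}\ \phi\in C_c^\infty(\Omega).
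\]
\end{Lemma}

\begin{proof}
Let $\vc{K}$ be the gradient of the fundamental solution of $\Delta_x$, so that
$|\vc{K}(z)|+|z||\nabla\vc{K}(z)|\lesssim|z|^{1-d}$. By the Calder\'on--Zygmund theorem
\cite[Chapter II]{St}, $F\mapsto\vc{K}*F$ is bounded from $L^q(\Omega)$ to
$W^{1,q}(\Omega)$ for $1<q<\infty$, and $\partial_i(\vc{K}*F)$ is the principal value
convolution of $F$ with $\partial_i\vc{K}$ plus $F$ times a constant vector.

Put $\vAe=\vc{K}*(\phi\theta_\ep)$. Then $\Div\vAe=\phi\theta_\ep$, and $\Grad\vAe$ is
symmetric and bounded in $L^\infty(\Tt;L^3)$. The functions $\vc{K}(x-\cdot)\phi$,
$x\in\overline\Omega$, form a compact subset of $L^1(\Omega)$, so
\begin{equation}\label{L13}
\vAe\to0\ \mbox{in}\ L^\infty(Q).
\end{equation}
The equation for $\theta_\ep$ shows that $\partial_t\vAe\in L^2(Q)$ and
\begin{equation}\label{L14}
(\partial_t+\vu\cdot\Grad)\vAe-\vc{K}*(\phi h_\ep)
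=\int_\Omega\vc{k}(t,x,y)\theta_\ep(t,y)\,\D y
+\vc{K}*(\vc{e}_\ep\cdot\Grad\phi)-\sum_i\partial_i\big(\vc{K}*(\phi e_{\ep,i})\big),
\end{equation}
where
\[
\vc{k}(t,x,y)=\phi(y)\sum_i\big(u_i(t,x)-u_i(t,y)\big)\partial_i\vc{K}(x-y)
+\big(\vu(t,y)\cdot\nabla\phi(y)\big)\vc{K}(x-y).
\]
The extension of $\vu$ satisfies
$\|\vu(t,\cdot)-\vu(t,\cdot-z)\|_{L^2}\leq|z|\,\|\Grad\vu(t)\|_{L^2}$. By Minkowski's
inequality, $\int_\Omega|\vc{k}(t,x,y)|\,\D y$ therefore belongs to $L^2(Q)$. So for a.a.\
$(t,x)$ the integral in \eqref{L14} converges absolutely and tends to $0$. By dominated
convergence and the assumption on $\vc{e}_\ep$, the right--hand side of \eqref{L14} tends
to $0$ in $L^2(Q)$.

We test \eqref{A6} with $\phi\vAe$. For small $\ep$ we have $\phi\zeta_\ep=0$ by
\eqref{A8}, and hence, by \eqref{L13},
\[
\int_Q\Big[\pi_\ep\Div(\phi\vAe)-\Str(\Grad\vue):\Grad(\phi\vAe)\Big]
=-\int_Q\vve\cdot(r_\ep\partial_t+\vc{m}_\ep\cdot\Grad)(\phi\vAe)+o(1).
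\]
By \eqref{A1}, \eqref{L5}, \eqref{L13}, and the symmetry of $\Grad\vAe$, the left--hand side
equals $\int_Q\phi^2\theta_\ep(\pi_\ep-\nu\Div\vue)+o(1)$. On the right--hand side,
\eqref{L10} allows us to replace $\vc{m}_\ep$ by $r_\ep\vu$, because
$|\vve||\Grad(\phi\vAe)|$ is bounded in $L^2(Q)$. By \eqref{L13} and \eqref{L14}, what
remains is, up to $o(1)$,
\[
-\int_Q\phi\,r_\ep\vve\cdot\vc{K}*(\phi h_\ep)
=\int_Q\phi\,h_\ep\sum_iK_i*(\phi\,r_\ep v_{\ep,i}).
\]
The last sum is bounded in $L^{10}(Q)$ by \eqref{L6} and the embedding
$W^{1,30/13}(\Omega)\subset L^{10}(\Omega)$. As $h_\ep\to0$ in $L^{10/9}(Q)$, the proof is
complete.
\end{proof}

\subsection{Convergence of the pressure and the density}

For small $\kappa>0$ we split $Q$ according to the size of the limit density:
\[
N_\kappa=\{(t,x)\in Q\ |\ \vr>\vrm-\kappa\},\qquad G_\kappa=Q\setminus N_\kappa .
\]
Lemma \ref{Lflux} will be applied once for each part.

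\subsubsection{Near the maximal density}

The convex function $s\mapsto[s-\vrm+2\kappa]_+$ lies between $\kappa1_{s>\vrm-\kappa}$ and
$2\kappa1_{s>\vrm-2\kappa}$ on $[0,\vrm]$. By weak lower semicontinuity, the bounds
\eqref{L7} pass to the limit:
\begin{equation}\label{L15}
\sup_t\big|\{x\ |\ \vr(t,x)>\vrm-\kappa\}\big|\to0\ \mbox{as}\ \kappa\to0,\qquad
|N_\kappa|\lesssim\kappa^{5/2}.
\end{equation}
In particular, $\vr<\vrm$ a.e. We claim that, for each $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{L16}
\lambda(\kappa)\equiv\limsup_{\ep\to0}\int_{N_\kappa}\phi^2\pi_\ep\to0
\quad\mbox{as}\ \kappa\to0 .
\end{equation}
Otherwise there are a subsequence and numbers $\kappa=\kappa(\ep)\to0$ for which
$\int_{N_\kappa}\phi^2\pi_\ep$ stays away from zero. Choose $b_\kappa\in C^1(R;[0,1])$ with
$b_\kappa=0$ below $\vrm-2\kappa$, $b_\kappa=1$ above $\vrm-\kappa$, and
$|b_\kappa'|\leq2/\kappa$. Put $\theta_\ep=b_\kappa(\vr)$. Then
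$\theta_\ep\rightrightarrows0$ and $\theta_\ep\to0$ in $L^2(Q)$ by \eqref{L15}. By Lemma
\ref{Lren}, $\theta_\ep$ solves the equation of Lemma \ref{Lflux} with $\vc{e}_\ep=0$ and
$h_\ep=(b_\kappa(\vr)-\vr b_\kappa'(\vr))\Div\vu$. H\"older's inequality and \eqref{L15} give
\begin{equation}\label{L17}
\|h_\ep\|_{L^{10/9}(Q)}\lesssim\kappa^{-1}|N_{2\kappa}|^{2/5}\,
\|\Div\vu\|_{L^2(N_{2\kappa})}\lesssim\|\Div\vu\|_{L^2(N_{2\kappa})}\to0 .
\end{equation}
Lemma \ref{Lflux} now yields
$\int_{N_\kappa}\phi^2\pi_\ep\leq\int_Q\phi^2\theta_\ep\pi_\ep\to0$, a contradiction.

\subsubsection{Away from the maximal density}

By \eqref{A5}, \eqref{w1}, and \eqref{L10}, Lemma \ref{Lflux} also applies to
$\theta_\ep=\vre-\vr$, with $\vc{e}_\ep=\vc{j}_\ep-\vre\vu$ and $h_\ep=0$. Thus
\[
\int_Q\phi^2(\vre-\vr)\pi_\ep\to\nu\int_Q\phi^2Y .
\]
On $G_\kappa$ the function $p(\vr)$ is bounded, and it equals $p_\ep(\vr)$ if
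$\ep\leq\kappa$. Hence
\[
Z_\ep\equiv(\vre-\vr)(\pi_\ep-p(\vr))\geq0\ \mbox{on}\ G_\kappa,\qquad
\int_{G_\kappa}\phi^2(\vre-\vr)p(\vr)\to0,
\]
and consequently
\[
0\leq\limsup_{\ep\to0}\int_{G_\kappa}\phi^2Z_\ep\leq\nu\int_Q\phi^2Y+\vrm\,\lambda(\kappa).
\]
The middle term can only grow when $\kappa$ decreases, so by \eqref{L16} the last term may
be dropped. As $\phi$ is arbitrary, $\int_\Tt Y\,\D t\geq0$ a.e.\ in $\Omega$. By
\eqref{L12} this function vanishes, and therefore
\[
\int_{G_\kappa}\phi^2Z_\ep\to0\quad\mbox{for all}\ \kappa\ \mbox{and}\ \phi .
\]

Given $\delta>0$, choose $0<\tau<\kappa/2$ such that $p$ varies by at most $\delta$ on
subintervals of $[0,\vrm-\kappa/2]$ of length $\tau$. Let $\ep\leq\kappa/2$. Distinguishing
the cases $|\vre-\vr|\leq\tau$ and $|\vre-\vr|>\tau$, we get
$|\pi_\ep-p(\vr)|\leq\delta+Z_\ep/\tau$ on $G_\kappa$. Thus
$\phi^2\pi_\ep\to\phi^2p(\vr)$ in $L^1(G_\kappa)$ for all $\kappa$ and $\phi$, and
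$\pi_\ep\to p(\vr)$ a.e.\ in $Q$ for a subsequence. Fatou's lemma and \eqref{L5} give
$p(\vr)\in L^1(Q)$. Using the strict monotonicity of $p$ and \eqref{L16}, we conclude that
\begin{equation}\label{L18}
\vre\to\vr\ \mbox{a.e.\ in}\ Q,\qquad
\phi^2\pi_\ep\to\phi^2p(\vr)\ \mbox{in}\ L^1(Q)\ \mbox{for each}\ \phi\in C^\infty_c(\Omega).
\end{equation}

\subsection{Momentum equation and energy inequality}

By \eqref{L9} and \eqref{L10}, $r_\ep\vve$ and $\vre\vve$ converge weakly in $L^2(Q)$ to
$\vr\vv$, and $\vve\otimes\vc{m}_\ep$ converges weakly in $L^1(Q)$ to $\vr\vv\otimes\vu$.
In view of \eqref{A8} and \eqref{L18}, the limit of \eqref{A6} in $\mathcal{D}'(Q)$ is
\[
\partial_t(\vr\vv)+\Div(\vr\vv\otimes\vu)+\vr(\partial_t\vU+\vu\cdot\Grad\vU)+\Grad p(\vr)
=\Div\Str(\Grad\vu)+\vr\vc{g}.
\]
By \eqref{w1} the third term equals $\partial_t(\vr\vU)+\Div(\vr\vU\otimes\vu)$, and
\eqref{w2} follows. We have $\vr\vu\in L^\infty(\Tt;L^2)$ by \eqref{L6} and
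$\partial_t(\vr\vu)\in L^1(\Tt;W^{-3,2})$ by \eqref{w2}. So
$\vr\vu\in C_{\rm weak}(\Tt;L^2)$ after a modification on a null set of times.

Next we apply \eqref{A10} to $\psi\geq0$ and let $\ep\to0$ term by term.
\begin{itemize}
\item The terms with $r_\ep|\vve|^2$ and $\vre(\vve\cdot\Grad\vU-\vc{f})\cdot\vve$ converge
by \eqref{L9}.
\item The sequence $P_\ep(\vre)$ is equi--integrable in $Q$ by \eqref{A4} and \eqref{L5}.
By \eqref{L18} it converges to $P(\vr)$ in $L^1(Q)$.
\item The viscous term is weakly lower semicontinuous, and Fatou's lemma applies to
$\pi_\ep\Div\vU\geq0$.
\item On $\Gin$ we have $P_\ep(\sigma_\ep)=P(\sigma)$. On $\Gout$ we use
$P_\ep\geq P_\kappa$ for $\ep\leq\kappa$, the convexity of $P_\kappa$, and monotone
convergence:
\[
\liminf_{\ep\to0}\int_{\Gout}\psi P_\ep(\sigma_\ep)\,\un
\geq\lim_{\kappa\to0}\int_{\Gout}\psi P_\kappa(\sigma)\,\un
=\int_{\Gout}\psi P(\sigma)\,\un .
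\]
\end{itemize}
This proves \eqref{w3} for $\vW=\vU$. The choice $\psi=1$ shows that
$P(\sigma)\in L^1(\Sigma;|\un|)$.

Finally, the terms of \eqref{w3} that contain $\vW$ add up to the left--hand side of
\eqref{w2} for $\bfphi=\psi\vW$, minus the left--hand side of \eqref{w1} for
$\varphi=\frac12\psi|\vW|^2$. The functions $\psi(\vu_B-\vU)$ and
$\psi(|\vu_B|^2-|\vU|^2)$ are compactly supported in $Q$. By \eqref{w1} and \eqref{w2}, the
left--hand side of \eqref{w3} thus has the same value for $\vW=\vu_B$ as for $\vW=\vU$.
The proof of Theorem \ref{T} is complete.

\section{Concluding remarks}
\label{C}

The exponent $\frac52$ is needed only in \eqref{L17}. Elsewhere it suffices that $P$ be
unbounded at $\vrm$.

The shape of the sets $\Gin$ and $\Gout$ plays no role, since they enter only through the
sign of $\un$. By Lemma \ref{Lren}, the solution satisfies the renormalized equation of
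continuity up to the whole boundary, including its outflow part.

We never needed equi--integrability of the pressure near $\partial\Omega$. The test
functions in \eqref{w2} are compactly supported, and the pressure term in the energy
inequality has a favorable sign.

\end{document}
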